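\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\LDoF}{\mathrm{DoF}_{\mathrm{lin}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\YR}{\mathbf{Y}_R}
\allowdisplaybreaks

\title{Guiding Blind Transmitters with Few Relays:\\ A Square-Root Law for the Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Half-duplex relays with global channel state information (CSI) can align interference on behalf of transmitters that have none. For the $M\times N$ X channel, Tian and Yener recover the optimal degrees of freedom (DoF) in this way with $(M-1)(N-1)$ single-antenna relays. This paper studies the DoF when the relays have only $A<M$ antennas in total. It is shown that the DoF tends to $A+1$ as $N$ grows, however the antennas are divided among the relays, and that the distance to this limit is of order exactly $1/\sqrt N$. Thus one single-antenna relay asymptotically doubles the DoF, and $M-1$ such relays asymptotically replace CSI at the transmitters. The converse holds for arbitrary codes. For linear schemes with noncausal CSI at the relays, the constant is also determined: for $N\ge A^2$ the linear DoF is $A+1-2A/\sqrt N+O(A/N)$. More generally, one formula gives this linear DoF to within $4A/N$ for all $A<M$ and all $N$. The limit $A+1$ and the square-root law are also established for the $K$-user interference channel.
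\end{abstract}

\section{Introduction}
At high signal to noise ratio, the throughput of a wireless network is governed by its degrees of freedom (DoF), the number of signal dimensions per channel use that can be kept free of interference. With global channel state information (CSI) at every node, interference alignment gives $\frac{MN}{M+N-1}$ DoF in the $M\times N$ X channel \cite{CJX} and $\frac K2$ DoF in the $K$-user interference channel \cite{CJK}. Relays cannot raise these values \cite{CJR}. Without relays and without CSI at the transmitters (CSIT), both values fall to one under independent Rayleigh fading \cite{VV}.

Tian and Yener \cite{TY} showed that half-duplex relays with global CSI can repair this loss. Their main theorem states that $J$ relays with $L$ antennas each restore the full DoF of the X channel when $JL^2\ge(M-1)(N-1)$; see Remark~\ref{rem:TY} for a qualification. Their condition for the interference channel is $JL^2\ge K(K-2)$. Reference \cite{FOS} extended the X channel scheme to unequal relays and constant channels.

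These conditions require the relay resources to grow with the number of receivers. If the relays are given and the network is large, they apply only to a subnetwork. In the X channel, $J$ single-antenna relays then yield fewer than $1+\sqrt J/2$ DoF, and one such relay yields $\frac43$. For relays with global CSI, the upper bound used in \cite{TY,FOS} is the DoF with CSIT, which does not depend on the relays.

In this work, we ask how many DoF a given set of relays can provide. Let $A=JL<M$. For $N\ge A^2$ we prove
\begin{equation}
A+1-\frac{2A+1}{\sqrt N}\ \le\ \DoF\ \le\ 1+\frac{AN+2}{N-2+\sqrt{A^2+2N}}.\label{eq:intro}
\end{equation}
For fixed $A$, the right side is $A+1-(\sqrt2+o(1))A/\sqrt N$. Hence a large network carries one more stream than the relays have antennas, up to a loss of order $1/\sqrt N$. For linear schemes we prove a stronger converse, and match it to within $O(A/N)$ when the relays know the channel noncausally. The loss for fixed $A$ is then $2A/\sqrt N+O(A/N)$. We do not determine whether nonlinear codes can lower the constant $2$; by \eqref{eq:intro} they cannot lower it below $\sqrt2$.

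The scheme lets $A+1$ transmitters send at once, one of them with a little redundancy. The redundancy gives each receiver a few linear combinations of what the relays heard. These act as a cache, so that one relay transmission serves all receivers, as in the coded multicasting of Maddah-Ali and Niesen \cite{MN}. We use the monomial bases of \cite{CJK}. Translating between two such bases at a relay is the idea of aligned network diagonalization \cite{SA}, and pairing channel states that differ only in the desired links comes from ergodic interference alignment \cite{NGJV}.

The converses also draw on earlier ideas. The general one combines the statistical equivalence of receivers \cite{VV}, the conditionally independent copies of Zhang and Yeung \cite{ZY}, and a chain argument of the kind used for caching in \cite{YMA}. The linear one uses the Harder--Narasimhan filtration of a family of subspaces, as in \cite{FW}, and the comparison principle of Topkis \cite{Topkis}. All the properties we need are proved here.

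We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Vectors and matrices are in bold. We often use the fact that a nonzero polynomial in variables with a joint density is almost surely nonzero.

Section~\ref{sec:model} describes the model. Section~\ref{sec:X} treats the X channel and Section~\ref{sec:IC} the interference channel. Section~\ref{sec:conc} lists what remains open, and the Appendix proves the linear converse.

\section{System Model}\label{sec:model}
\subsection{$M\times N$ X Channel with Relays}
We use the model of \cite{TY}. There are $M\ge2$ transmitters and $N\ge2$ receivers, each with one antenna. Transmitter $m$ has an independent uniform message $w_{nm}$ for receiver $n$. We write $W_n=(w_{n1},\dots,w_{nM})$ and $W=(W_1,\dots,W_N)$. There are $J\ge1$ half-duplex relays with $L$ antennas each, and we stack their signals into vectors of length $A=JL$.

A code occupies $T$ slots. In a set of $\sigma T$ slots, fixed in advance, the relays transmit. In the other slots they all listen. In a listening slot,
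\begin{equation}
Y_n(t)=\sum_{m}h_{nm}(t)X_m(t)+Z_n(t),\qquad
\YR(t)=\sum_m\mathbf h_{Rm}(t)X_m(t)+\mathbf Z_R(t).
\end{equation}
In a transmit slot,
\begin{equation}
Y_n(t)=\sum_{m}h_{nm}(t)X_m(t)+\mathbf h_{nR}(t)^T\mathbf X_R(t)+Z_n(t).
\end{equation}
The noises are independent standard complex Gaussians, and each node has average power at most $P$. The channel coefficients are i.i.d.\ over links and slots, with a bounded density on $\mathbb C$ and a finite second moment.

The signal of a transmitter is a function of its own messages only. The receivers know all coefficients. The signal of a relay is a function of its own past observations and its CSI. The CSI is \emph{causal} if it consists of all present and past coefficients, which is what the schemes of \cite{TY} use. It is \emph{noncausal} if it consists of the coefficients of all $T$ slots. All our upper bounds allow noncausal CSI. With $R_\Sigma(P)$ the sum capacity, we set $\DoF=\limsup_{P\to\infty}R_\Sigma(P)/\log P$.

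\subsection{$K$-user Interference Channel with Relays}
This is the case $M=N=K$ in which only the messages $w_{nn}$ are present. We denote its DoF by $\DoF_{\rm IC}$.

\subsection{Linear Schemes}
In a linear scheme (cf.\ \cite{LAS}), each message is a vector of complex symbols, and each transmitter applies a fixed linear map to its symbols. Each relay sends linear combinations of its past observations, with weights that depend arbitrarily on its CSI. With the noise removed, each receiver must almost surely be able to recover its symbols linearly. We denote by $\LDoF$ the supremum of the number of symbols per slot over all such schemes, of all lengths.

We have $\DoF\ge\LDoF$. To see this, repeat a linear scheme with Gaussian symbols whose variance is a small constant times $P$. Let a relay stay silent whenever its weights or its past incoming coefficients exceed a large threshold. With probability arbitrarily close to one, no relay is silenced and the decoding matrices are also below the threshold. On this event, which the receivers recognize, every symbol is received in noise of bounded variance.

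\section{Relay-aided Interference Alignment for the X Channel with Few Relay Antennas}\label{sec:X}
We begin with two upper bounds that depend on the number of relay antennas. Both hold for every $M$, and even if the relays cooperate fully.

\begin{proposition}\label{prop:gen}
The X channel without CSIT, with $A$ relay antennas in total, satisfies
\begin{equation}
\DoF\le1+\min\left\{\frac{AN+2}{N-2+\sqrt{A^2+2N}},\ \frac{A(N-1)}{A+N-1}\right\}.\label{eq:gen}
\end{equation}
\end{proposition}

\begin{proof}
Take a sequence of codes with $P\to\infty$, vanishing error probability, and sum rate $(d+o(1))\log P$, where $d>1$. Every information quantity below is conditioned on all channel coefficients and divided by $T\log P$. We pass to a subsequence along which $\sigma$ and these finitely many bounded quantities converge, and use the same symbols for the limits. Thus $H(W)=d$.

\emph{Step 1: Splitting the received signal.} In each transmit slot, write $Z_n=Z_n'+Z_n''$ with independent Gaussian terms of variance $\frac12$, and put
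\[
U_n(t)=\sum_mh_{nm}(t)X_m(t)+Z_n'(t),\qquad S_n(t)=\mathbf h_{nR}(t)^T\mathbf X_R(t)+Z_n''(t).
\]
In each listening slot put $U_n(t)=Y_n(t)$. Symbols without a slot index denote whole sequences. Fano's inequality gives $H(W_n|U_n,S_n)=0$. Given $\YR$ and the channel, $S_1,\dots,S_N$ are independent of each other and of the messages and the $U_n$.

Add a fictitious receiver $0$ with independent coefficients and noise, and define $U_0$ likewise. Since the transmitters are blind, $U_0$ and $U_n$ can be interchanged in any quantity that otherwise involves only the messages and $\YR$. Define
\[
u=H(W|U_0),\qquad \eta=I(U_0;\YR).
\]
The power constraints give $I(W;U_0)\le1$, $I(W;\YR)\le A(1-\sigma)$ and $I(\YR;S_n)\le\sigma$. In particular, $d-1\le u\le d$.

For every $n$ we have $H(W_n|U_0,\YR)=H(W_n|U_n,\YR)=0$. Hence $u=I(W;\YR|U_0)=I(W;\YR)-\eta$, and
\begin{equation}
A\sigma+\eta\le A-u.\label{eq:budget}
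\end{equation}
Let $Q_n=(U_n,W_n)$. Then
\[
I(\YR;S_n|Q_n)=I(\YR;S_n)-I(Q_n;S_n)\le\sigma-I(W_n;S_n|U_n)=\sigma-H(W_n|U_0).
\]
Summing over $n$ gives
\begin{equation}
0\le\sum_{n=1}^NI(\YR;S_n|Q_n)\le N\sigma-u.\label{eq:resid}
\end{equation}

\emph{Step 2: A chain of copies.} Given $\YR$ and the channel, draw $\tilde Q_1,\dots,\tilde Q_N$ independently of each other and of everything else, with $\tilde Q_n$ following the conditional law of $Q_n$. This law involves only the coefficients from the transmitters to the relays and to receiver $n$. Write $S=(S_1,\dots,S_N)$. For $B\subset[N]$ and $n\notin B$,
\begin{equation}
I(\tilde Q_n;S|\tilde Q_B)=I(Q_n;S|\tilde Q_B)\ge H(W_n|U_n,\tilde Q_B)=H(W_n|U_0,\tilde Q_B).\label{eq:copy}
\end{equation}
The inequality is Fano's. The last equality holds because $\tilde Q_B$ is generated without using the coefficients of receivers $n$ and $0$. Moreover,
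\[
I(W;\tilde Q_B|U_0)\le I(\YR;\tilde Q_B)\le\sum_{l\in B}I(\YR;Q_l)\le\sum_{l\in B}\bigl(\eta+H(W_l)\bigr).
\]
Summing \eqref{eq:copy} over $n\notin B$ therefore yields
\begin{equation}
\sum_{n\notin B}I(\tilde Q_n;S|\tilde Q_B)\ge H(W|U_0,\tilde Q_B)-\sum_{l\in B}H(W_l)\ge u-\sum_{l\in B}\bigl(\eta+2H(W_l)\bigr).\label{eq:sumcopy}
\end{equation}

Let $f(s)$ be the average of $I(\YR;S|\tilde Q_B)$ over all $B$ of size $s$, and let $\beta=\eta+2d/N$. Adding $n$ to $B$ lowers $I(\YR;S|\tilde Q_B)$ by exactly $I(\tilde Q_n;S|\tilde Q_B)$. Averaging \eqref{eq:sumcopy} gives
\begin{equation}
f(s)-f(s+1)\ge\frac{(u-s\beta)^+}{N},\qquad0\le s<N.\label{eq:drop}
\end{equation}

\emph{Step 3: Using the number of antennas.} Suppose that $A\beta<u$. Since $N\beta>u$, we have $A<N$, and summing \eqref{eq:drop} gives
\[
f(A)\ge\frac1N\int_A^\infty(u-s\beta)^+\,ds=\frac{(u-A\beta)^2}{2N\beta}.
\]

Now let $|B|=A$. In each transmit slot, almost surely, $\mathbf h_{nR}=\sum_{l\in B}\alpha_{nl}\mathbf h_{lR}$ for some scalars $\alpha_{nl}$. Then $S_n-\sum_l\alpha_{nl}S_l$ is pure noise. By Cramer's rule, $\E\log(1+\sum_l|\alpha_{nl}|^2)$ is finite, because $\log|\det|$ of a square channel matrix is integrable under our assumptions. Hence $I(\YR;S|S_B,\tilde Q_B)=0$, and
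\[
I(\YR;S|\tilde Q_B)=I(\YR;S_B|\tilde Q_B)\le\sum_{n\in B}I(\YR;S_n|\tilde Q_n)=\sum_{n\in B}I(\YR;S_n|Q_n).
\]
By \eqref{eq:resid}, $f(A)\le\frac AN(N\sigma-u)$. Comparing the two bounds on $f(A)$, we obtain
\begin{equation}
NA\sigma\ge Au+\frac{\bigl((u-A\beta)^+\bigr)^2}{2\beta}.\label{eq:trade}
\end{equation}
If $A\beta\ge u$, then \eqref{eq:trade} follows directly from \eqref{eq:resid}.

\emph{Step 4: Optimization.} From \eqref{eq:budget} and \eqref{eq:trade},
\[
N(A-u)+2d\ge Au+N\beta+\frac{\bigl((u-A\beta)^+\bigr)^2}{2\beta}\ge u\sqrt{A^2+2N}.
\]
Indeed, for $A\beta<u$ the middle expression equals $\frac12(A^2+2N)\beta+\frac{u^2}{2\beta}$, and otherwise it is at least $u(A+N/A)$. Using $d\le u+1$ gives the first bound in \eqref{eq:gen}.

For the second bound, let $U_n'$ be the restriction of $U_n$ to the listening slots. Receiver $n$ has only $\sigma T$ further observations, so $H(W_n|U_0')=H(W_n|U_n')\le\sigma$. Thus $d-(1-\sigma)\le H(W|U_0')\le N\sigma$, that is, $d-1\le(N-1)\sigma$. By \eqref{eq:budget}, also $d-1\le A(1-\sigma)$. Eliminating $\sigma$ completes the proof.
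\end{proof}

\begin{remark}\label{rem:TY}
Proposition~\ref{prop:gen} shows that the condition $JL^2\ge(M-1)(N-1)$ of \cite{TY,FOS} is not sufficient for every choice of parameters. It holds for $M=10$, $N=2$, $J=1$, $L=3$, but \eqref{eq:gen} gives $\DoF\le\frac74<\frac{20}{11}$. The condition counts the alignment equations. It does not ensure that the desired streams remain linearly independent.
\end{remark}

To state the linear bound, define
\begin{equation}
\Lambda=\begin{cases}A+N/A,&N\le A^2,\\ 2\sqrt N,&N\ge A^2.\end{cases}\label{eq:Lambda}
\end{equation}
In both cases $\Lambda\ge\sqrt{A^2+2N}>2$.

\begin{proposition}\label{prop:lin}
The X channel without CSIT, with $A$ relay antennas in total, satisfies
\begin{equation}
\LDoF\le1+\frac{AN+1}{N-2+\Lambda}.
\end{equation}
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{A Scheme with $A+1$ Active Transmitters}
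We now give schemes that approach these bounds. Each relay antenna uses only its own observations, so the division of the antennas among the relays plays no role.

\begin{theorem}\label{thm:ach}
Let $A=JL<M$, and let $k\ge A$ be an integer.

(a) With causal CSI at the relays,
\begin{equation}
\LDoF\ge\frac{N}{N+k-1}\left(A+1-\frac Ak\right).\label{eq:acha}
\end{equation}

(b) With noncausal CSI at the relays, and $k\le N$,
\begin{equation}
\LDoF\ge A+1-\frac Ak-\frac{A(k-1)}N.\label{eq:achb}
\end{equation}
\end{theorem}

The case $A=1$, $k=2$ of part (a) shows the idea. Each receiver is assigned two listening slots. In them, one transmitter sends two symbols and another sends one symbol $x_0$ twice. If the relay hears $r(1)$ and $r(2)$, then after scaling receiver $n$ hears $x_0+e_n(i)r(i)$ for $i=1,2$. It therefore knows $e_n(1)r(1)-e_n(2)r(2)$.

Suppose that the vector $(e_n(1),e_n(2))$ happened to be the same in all slot pairs assigned to the other receivers. The relay could then broadcast the sums of $r(1)$ and of $r(2)$ over all pairs. Receiver $n$ would combine the two sums, cancel the $N-1$ unwanted pairs at once, and obtain a third equation in its three symbols. This would deliver $3N$ symbols in $2N+2$ slots. The proof replaces this coincidence by a change of basis.

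\begin{proof}
We omit the noise. We use $A+1$ transmitters and number them $0,1,\dots,A$. Fix an $A\times k$ Vandermonde matrix $(\Phi_{ai})$ with distinct nodes, so that any $A$ of its columns are independent. Let $\ell$ be a large integer, $\nu=\ell^{NAk}$ and $q=k-1$.

We write $\mathbf v\approx\mathbf v'$ if $\mathbf v-\mathbf v'$, as a linear function of all data symbols, has rank at most $C\nu/\ell$, where $C$ depends only on $A,N,k$. Such relations may be multiplied by arbitrary matrices, and a bounded number of them may be added or stacked. An \emph{artificial} coefficient is an independent Gaussian variable, drawn in advance and known to the relays and receivers.

\emph{Step 1: Frames.} A frame consists of $\nu$ blocks of $k$ slots. We collect the signals in the $i$th slots of the blocks into a vector of length $\nu$. There are $N$ frames, and frame $\gamma$ carries only symbols for receiver $\gamma$. In frame $\gamma$, transmitter $0$ sends vectors $\mathbf x_0^\gamma(1),\dots,\mathbf x_0^\gamma(k)$ subject to
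\begin{equation}
\sum_{i=1}^k\Phi_{ai}\,\mathbf x_0^\gamma(i)=\mathbf 0,\qquad a\in[A].\label{eq:parity}
\end{equation}
It thus sends $k-A$ symbols per block.

In a \emph{listening frame}, transmitters $1,\dots,A$ each send a new symbol in every slot. Let $r_j$ be the observation of relay antenna $j$ in such a slot, and put
\begin{equation}
\begin{gathered}
\mathbf F=[\mathbf h_{R1},\dots,\mathbf h_{RA}],\qquad
\omega_n=h_{n0}-[h_{n1},\dots,h_{nA}]\mathbf F^{-1}\mathbf h_{R0},\\
[e_{n1},\dots,e_{nA}]=\omega_n^{-1}[h_{n1},\dots,h_{nA}]\mathbf F^{-1}.
\end{gathered}\label{eq:norm}
\end{equation}
In a \emph{transmit frame}, transmitters $1,\dots,A$ are silent. There we let $r_j$ be the signal sent by relay antenna $j$, and put $\omega_n=h_{n0}$ and $[e_{n1},\dots,e_{nA}]=\mathbf h_{nR}^T/\omega_n$.

In both cases $Y_n/\omega_n=X_0+\sum_je_{nj}r_j$. In vector form, receiver $n$ knows
\begin{equation}
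\mathbf y_n^\gamma(i)=\mathbf x_0^\gamma(i)+\sum_{j=1}^A\mathbf E^{0\gamma}_{nji}\,\mathbf r_j^\gamma(i),\qquad i\in[k],\label{eq:y}
\end{equation}
where the $\mathbf E^{0\gamma}_{nji}$ are diagonal $\nu\times\nu$ matrices. Their diagonal entries have a joint density. For \eqref{eq:norm}, this is because, given $\mathbf F$ and $\mathbf h_{R0}$, the vector $(\omega_n,\omega_ne_{n1},\dots,\omega_ne_{nA})$ is an invertible linear image of $(h_{n0},\dots,h_{nA})$.

\emph{Step 2: Change of basis.} Let $(\mathbf E_{nji})_{n\in[N],j\in[A],i\in[k]}$ be any array of diagonal $\nu\times\nu$ matrices whose diagonal entries have a joint density. Its \emph{monomial matrix} $\mathbf V$ has the $\nu$ columns
\[
\Bigl(\prod_{n,j,i}\mathbf E_{nji}^{\alpha_{nji}}\Bigr)\mathbf 1,\qquad\alpha\in\{0,\dots,\ell-1\}^{NAk}.
\]
The rows of $\mathbf V$ evaluate $\nu$ distinct monomials at $\nu$ points. Distinct monomials are linearly independent functions, so $\det\mathbf V$ is a nonzero polynomial and $\mathbf V$ is almost surely invertible.

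Let $\mathbf S_{nji}$ be the shift matrix that acts on the unit vector with index $\alpha$ by raising $\alpha_{nji}$ by one, and sends it to zero if $\alpha_{nji}=\ell-1$. The matrix $\mathbf E_{nji}\mathbf V-\mathbf V\mathbf S_{nji}$ has at most $\nu/\ell$ nonzero columns. Hence
\begin{equation}
\operatorname{rank}\bigl(\mathbf V^{-1}\mathbf E_{nji}-\mathbf S_{nji}\mathbf V^{-1}\bigr)\le\nu/\ell.\label{eq:shift}
\end{equation}
The matrices $\mathbf S_{nji}$ are the same for every array.

\emph{Step 3: Virtual channels.} For $p\in[q]$, form the array $(\mathbf E^{p\gamma}_{nji})$ from $(\mathbf E^{0\gamma}_{nji})$ by replacing the diagonal entries of the matrices with $n=\gamma$ by new artificial coefficients. Let $\mathbf V_{p\gamma}$ be its monomial matrix. For $0\le p\le q$ define
\begin{equation}
\boldsymbol\xi^{p\gamma}_{na}=\sum_{i,j}\Phi_{ai}\,\mathbf E^{p\gamma}_{nji}\,\mathbf r_j^\gamma(i).\label{eq:xi}
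\end{equation}
If $p=0$ or $\gamma\ne n$, then \eqref{eq:parity} and \eqref{eq:y} give $\boldsymbol\xi^{p\gamma}_{na}=\sum_i\Phi_{ai}\mathbf y_n^\gamma(i)$, so receiver $n$ knows this vector. For $p\in[q]$, \eqref{eq:shift} gives
\begin{equation}
\mathbf V_{p\gamma}^{-1}\boldsymbol\xi^{p\gamma}_{na}\approx\sum_{i,j}\Phi_{ai}\,\mathbf S_{nji}\mathbf V_{p\gamma}^{-1}\mathbf r_j^\gamma(i).\label{eq:key}
\end{equation}
We next arrange that receiver $n$ also learns the missing vectors $\boldsymbol\xi^{pn}_{na}$, $p\in[q]$, up to $\approx$.

\emph{Step 4(a): Relaying with causal CSI.} All $N$ frames are listening frames. Antenna $j$ computes
\[
\mathbf s_j^p(i)=\sum_{\gamma}\mathbf V_{p\gamma}^{-1}\mathbf r_j^\gamma(i).
\]
For each $(p,i)\in[q]\times[k]$ we then use $\nu$ further slots, in which the transmitters are silent. Let $\mathbf G_{nj}$ be the diagonal channel matrix from antenna $j$ to receiver $n$ over these slots. Form an array that has $\mathbf G_{nj}$ in position $(n,j,i)$ and artificial coefficients in all positions $(n,j,i')$ with $i'\ne i$. Let $\mathbf V$ be its monomial matrix.

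Antenna $j$ sends $\mathbf V\mathbf s_j^p(i)$. This is causal, because the only true channel coefficients in a row of $\mathbf V$ are those of the current slot. Receiver $n$ multiplies its observation by $\mathbf V^{-1}$ and obtains, by \eqref{eq:shift},
\[
\mathbf V^{-1}\sum_j\mathbf G_{nj}\mathbf V\mathbf s_j^p(i)\approx\sum_j\mathbf S_{nji}\,\mathbf s_j^p(i).
\]
It weights these vectors by $\Phi_{ai}$ and sums over $i$. By \eqref{eq:key}, the result is $\approx\sum_\gamma\mathbf V_{p\gamma}^{-1}\boldsymbol\xi^{p\gamma}_{na}$. Subtracting the known terms with $\gamma\ne n$ and multiplying by $\mathbf V_{pn}$ gives $\boldsymbol\xi^{pn}_{na}$ up to $\approx$.

This scheme sends $N\nu((A+1)k-A)$ symbols in $(N+q)k\nu$ slots.

\emph{Step 4(b): Relaying with noncausal CSI.} The first $N-q$ frames are listening frames, the last $q$ are transmit frames, and there are no other slots. Antenna $j$ chooses its transmitted vectors so that
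\begin{equation}
\sum_{\gamma=1}^Nc_{p\gamma}\mathbf V_{p\gamma}^{-1}\mathbf r_j^\gamma(i)=\mathbf 0,\qquad p\in[q],\ i\in[k].\label{eq:check}
\end{equation}
Here $c_{p,N-q+p}=c$ and all other $c_{p\gamma}$ equal one. For each $(j,i)$, this is a square system in $q\nu$ unknowns, with the same matrix. Its determinant is a polynomial in $c$ with leading coefficient $\prod_p\det\mathbf V_{p,N-q+p}^{-1}\ne0$. We take the least positive integer $c$ for which the determinant is nonzero.

By \eqref{eq:key} and \eqref{eq:check}, $\sum_\gamma c_{p\gamma}\mathbf V_{p\gamma}^{-1}\boldsymbol\xi^{p\gamma}_{na}\approx\mathbf 0$. Receiver $n$ knows every term with $\gamma\ne n$, so it again obtains $\boldsymbol\xi^{pn}_{na}$ up to $\approx$.

This scheme sends $N\nu(k-A)+(N-q)Ak\nu$ symbols in $Nk\nu$ slots.

\emph{Step 5: Decoding.} Fix one block of frame $n$. The corresponding entries of $\boldsymbol\xi^{pn}_{na}$ are
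\[
\sum_{i,j}\Phi_{ai}\,e^p_{ji}\,r_j(i),\qquad0\le p\le k-1,\ a\in[A],
\]
where the coefficients $e^p_{ji}$ have a joint density. These are $Ak$ linear forms in the $Ak$ unknowns $r_j(i)$.

Their determinant is a nonzero polynomial in the $e^p_{ji}$. To see this, set $e^p_{ji}=1$ if $i\equiv p+j\pmod k$, and $e^p_{ji}=0$ otherwise. Each unknown then occurs for exactly one $p$. For that $p$, the coefficient matrix consists of $A$ columns of $\Phi$, which are distinct because $k\ge A$. So the system is invertible.

Receiver $n$ therefore obtains all $\mathbf r_j^n(i)$ up to $\approx$. From \eqref{eq:y} it obtains $\mathbf x_0^n(i)$, and in a listening frame it obtains the other symbols by inverting $\mathbf F$. Thus it computes $\hat{\mathbf d}_n\approx\mathbf d_n$, where $\mathbf d_n$ stacks the symbol vectors $\mathbf d_{nm}$ of its messages.

\emph{Step 6: Removing the error without CSIT.} The error $\hat{\mathbf d}_n-\mathbf d_n$ lies in a subspace $\mathcal E_n$ known to the receiver. Its dimension is at most a fixed integer $\delta=O(\nu/\ell)$. Restrict each message vector $\mathbf d_{nm}$ to a uniformly random subspace of codimension $\delta$, or to zero if its length is less than $\delta$. These subspaces are drawn independently of the channel.

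Almost surely, each of them meets the corresponding coordinate projection of $\mathcal E_n$ only in zero. Their product then meets $\mathcal E_n$ only in zero, so $\hat{\mathbf d}_n$ determines $\mathbf d_n$ linearly. By Fubini's theorem, one fixed choice of the subspaces and the artificial coefficients works for almost every channel. Only $O(\nu/\ell)$ symbols are lost. Letting $\ell\to\infty$ in the counts of Step 4 gives \eqref{eq:acha} and \eqref{eq:achb}.
\end{proof}

\begin{remark}
In part (b), transmitter $0$ remains active while the relays transmit, as in the joint beamforming of \cite{TY}. Noncausal CSI is used only to know the coefficients of all transmit slots when the first of them begins. This is automatic if those slots are parallel subcarriers.
\end{remark}

\begin{remark}\label{rem:kA}
For $k=A$, transmitter $0$ is silent and its coefficients may be taken to be artificial. If $JL\ge M$, part (a) with $M$ of the antennas therefore gives $\frac{MN}{M+N-1}$, which is why we concentrate on $A<M$. Unlike the schemes of \cite{TY}, ours reach their DoF only in the limit of long symbol extensions.
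\end{remark}

\subsection{The DoF for Any Number of Receivers}
We now compare the bounds. With $\Lambda$ as in \eqref{eq:Lambda}, define
\[
\Psi=1+\frac{AN}{N+\Lambda}.
\]

\begin{theorem}\label{thm:main}
Let $A=JL<M$. With noncausal CSI at the relays,
\begin{equation}
|\LDoF-\Psi|\le\frac{4A}N\label{eq:mainlin}
\end{equation}
and
\begin{equation}
-\frac{4A}N\le\DoF-\Psi\le\frac{4A}N+\min\left\{\frac13,\ \frac A{\sqrt N},\ \frac N{A^2}\right\}.\label{eq:maingen}
\end{equation}
With causal CSI the same bounds hold, except that for $N>A^2$ the lower bounds are reduced by $1/\sqrt N$.
\end{theorem}

\begin{proof}
We start with the lower bounds. If $N\le A^2$, then $A\ge2$ and $\frac N{A-1}-\frac NA\le2$. Taking $k=A$ in \eqref{eq:acha} gives
\[
\LDoF\ge1+\frac{A(N-1)}{N+A+N/(A-1)}\ge1+\frac{A(N-1)}{N+\Lambda+2}\ge\Psi-\frac{3A}N.
\]
If $N\ge A^2$, take $k=\lceil\sqrt N\rceil$. Then \eqref{eq:acha} and \eqref{eq:achb} give, respectively,
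\begin{equation}
\LDoF\ge A+1-\frac{2A+1}{\sqrt N},\qquad\LDoF\ge A+1-\frac{2A}{\sqrt N}.\label{eq:sqrt}
\end{equation}
In this range $\Psi=1+A/(1+2/\sqrt N)\le A+1-2A/\sqrt N+4A/N$. This proves the lower bounds.

For the upper bounds, note that for every $x\ge2$,
\[
\frac{AN+2}{N-2+x}\le\frac{AN}{N+x}+\frac{4A}N.
\]
With $x=\Lambda$, Proposition~\ref{prop:lin} gives \eqref{eq:mainlin}. With $x=\sqrt{A^2+2N}$, Proposition~\ref{prop:gen} gives
\[
\DoF-\Psi\le\frac{4A}N+\Delta,\qquad\Delta=\frac AN\left(\Lambda-\sqrt{A^2+2N}\right).
\]
Put $a=A^2/N$. For $a\ge1$, we have $\Delta=(a+1+\sqrt{a^2+2a})^{-1}\le\min\{\frac13,\frac1a\}$. For $a\le1$, concavity of the square root gives
\[
\Delta=\sqrt a\,\bigl(2-\sqrt{a+2}\bigr)\le\sqrt a\,(0.6-0.3a)\le\min\{\tfrac13,\sqrt a\}.
\]
In each case the remaining term of the minimum in \eqref{eq:maingen} is at least one.
\end{proof}

\begin{remark}
For small $N$, the second bound in \eqref{eq:gen} exceeds \eqref{eq:acha} with $k=A$ by only $\frac{N-1}{A+N-1}$. Together with \eqref{eq:maingen}, this determines the DoF of arbitrary codes up to an additive $o(1)$ along every sequence of networks in which each of $N/A$ and $N/A^2$ tends to zero or to infinity. This holds for both kinds of CSI.
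\end{remark}

\subsection{Fixed Relays and Many Receivers}
\begin{corollary}\label{cor:limit}
Fix $M$, $J$ and $L$, and let $N\to\infty$. With either kind of CSI,
\[
\DoF\to\min\{M,\,JL+1\}.
\]
If $A=JL<M$, then
\[
\frac{(\sqrt2-o(1))A}{\sqrt N}\le A+1-\DoF\le\frac{2A+1}{\sqrt N}.
\]
If in addition the CSI is noncausal, then
\[
\LDoF=A+1-\frac{2A}{\sqrt N}+O\!\left(\frac AN\right).
\]
\end{corollary}
\begin{proof}
For $A<M$, use Proposition~\ref{prop:gen}, \eqref{eq:sqrt} and \eqref{eq:mainlin}. For $A\ge M$, use only $M-1$ of the antennas, and note that $M$ transmit antennas carry at most $M$ DoF.
\end{proof}

\begin{remark}
The DoF with CSIT is $M-O(1/N)$ for fixed $M$. With $M-1$ single-antenna relays, the cost of having no CSIT therefore vanishes, at the exact order $1/\sqrt N$. With one single-antenna relay and causal CSI, \eqref{eq:acha} with $k=2$ gives $\frac{3N}{2N+2}$. This exceeds the value $\frac43$ from \cite{TY} as soon as $N\ge9$, and larger $k$ brings the DoF to $2$ in the limit.
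\end{remark}

\section{Relay-aided Interference Alignment for the Interference Channel with Few Relay Antennas}\label{sec:IC}
In the interference channel, the symbols of one frame are intended for $A+1$ different receivers. We choose the virtual channels so that each of them gets equations in its own symbols only.

\begin{theorem}\label{thm:IC}
Let $K>A=JL$ and $\Gamma=\lfloor K/(A+1)\rfloor$. With causal CSI at the relays, for every integer $q\ge1$,
\begin{equation}
\DoF_{\rm IC}\ge\frac{\Gamma}{\Gamma+q}\left(A+1-\frac1q\right).\label{eq:IC}
\end{equation}
For fixed $A$ and $K\to\infty$, with either kind of CSI,
\begin{equation}
\frac{\sqrt2A-o(1)}{\sqrt K}\le A+1-\DoF_{\rm IC}\le\frac{2(A+1)+o(1)}{\sqrt K}.\label{eq:ICsqrt}
\end{equation}
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:ach}(a), with $N=K$, the given $q$, and $k=qA$. Choose $\Gamma$ disjoint groups of $A+1$ users. Group $\gamma$ uses listening frame $\gamma$, and one of its transmitters acts as transmitter $0$.

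For $p\in[q]$, define the $p$th virtual channel of frame $\gamma$ as follows. In every slot, replace the direct coefficients $h_{nn}$ of the users in the group by artificial coefficients $\hat h_{nn}$, and apply \eqref{eq:norm}. For each $(p,\gamma)$ the resulting array has a joint density. It agrees with the true array at all receivers outside the group. Step 4(a) therefore gives each receiver $n$ of group $\gamma$ the vectors $\boldsymbol\xi^{p\gamma}_{na}$ up to $\approx$.

Let $\hat\omega_n$ and $\hat e_{nj}$ be the virtual values of \eqref{eq:norm} in one slot. Then
\[
X_0+\sum_j\hat e_{nj}r_j=\frac{Y_n}{\hat\omega_n}+\theta X_n,\qquad\theta=\frac{\hat h_{nn}-h_{nn}}{\hat\omega_n}.
\]
Receiver $n$ knows $Y_n$. By \eqref{eq:parity} and \eqref{eq:xi}, it thus obtains, up to $\approx$, the vectors whose entries for each block are
\[
\sum_{i=1}^k\Phi_{ai}\,\theta_i^p\,X_n(i),\qquad p\in[q],\ a\in[A].
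\]

The quantity $\hat\omega_n$ is an affine function of $\hat h_{nn}$, and it is almost surely nonzero at $\hat h_{nn}=h_{nn}$. So $\theta$ is a nonconstant M\"obius function of $\hat h_{nn}$, and the $\theta_i^p$ have a joint density given the true channel. The $k$ forms above are independent when $\theta_i^p$ is the indicator of $\lceil i/A\rceil=p$. Hence they are almost surely independent, and Step 6 applies.

The scheme sends $\Gamma\nu((A+1)k-A)-O(\nu/\ell)$ symbols in $(\Gamma+q)k\nu$ slots, which proves \eqref{eq:IC}. The choice $q=\lceil\sqrt K/(A+1)\rceil$ gives the right inequality in \eqref{eq:ICsqrt}. The left one follows from Proposition~\ref{prop:gen} with $M=N=K$.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have studied X and interference channels whose blind transmitters outnumber the $A$ relay antennas. In both, the DoF tends to $A+1$, and the loss is of the order of the inverse square root of the number of receivers. For the X channel with noncausal CSI at the relays, we have determined the linear DoF to within $4A/N$, and with it the exact constant $2A$ in this law.

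Three questions remain open for the X channel. For arbitrary codes with noncausal CSI, we have placed the constant only between $\sqrt2A$ and $2A$. This gap comes from the factor $2$ in \eqref{eq:trade}, which parallels the factor $2$ in the caching converse of \cite{YMA}. For linear schemes with causal CSI, the constant lies between $2A$ and $2A+1$. Finally, our bounds do not give the exact DoF at finite $N$, and they can differ by a constant when $N$ is comparable to $A$.

\appendix[Proof of Proposition~\ref{prop:lin}]
Fix a linear scheme that delivers $dT$ symbols in $T$ slots. Identify each noiseless signal with its vector of coefficients on the symbols. These vectors lie in $\cW=\cW_1\oplus\dots\oplus\cW_N$, where $\cW_n$ is spanned by the symbols for receiver $n$. For subspaces write $\rho(\cC)=\dim\cC/T$ and $\rho(\cD|\cC)=\rho(\cD+\cC)-\rho(\cC)$. Relations that depend on the channel hold almost surely.

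\emph{Step 1: Basic relations.} Let $\cR$ be the span of the relay observations, and $\cX\subseteq\cR$ the span of the relay transmissions. Let $\cU_n$ be the span of the $T$ direct signals $\sum_mh_{nm}(t)X_m(t)$. Define $\cU_0$ likewise for an independent fictitious receiver. Then $\rho(\cX)\le A\sigma$, and decodability implies
\begin{equation}
\cW_n\subseteq\cU_n+\cX,\qquad\rho(\cW_n|\cU_n)\le\sigma.\label{eq:dec}
\end{equation}

The spaces $\cU_0,\dots,\cU_N$ are i.i.d.\ and independent of $\cR$. Hence $\cW_n\subseteq\cU_0+\cR$ and $\rho(\cW_n|\cU_0)\le\sigma$ for every $n$. The numbers $u=\rho(\cW|\cU_0)$ and $\eta=\rho(\cU_0\cap\cR)$ are almost surely constant, since they are determined by ranks of matrices with polynomial entries. As $u+\eta=\rho(\cR)\le A(1-\sigma)$, we have
\begin{equation}
d-1\le u\le d,\qquad u\le N\sigma,\qquad A\sigma+\eta\le A-u.\label{eq:linbasic}
\end{equation}

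Put $\cQ_n=(\cU_n+\cW_n)\cap\cR$, and for $\cC\subseteq\cR$ define
\[
\phi(\cC)=\sum_{n=1}^N\rho(\cC\cap\cQ_n).
\]
Then $\phi(\cR)\le N\eta+d$. Since $\rho(\cC\cap\cQ_n)=\rho(\cC)-\rho(\cC|\cU_n+\cW_n)$, we also have
\begin{align*}
\rho((\cC+\cX)\cap\cQ_n)-\rho(\cC\cap\cQ_n)
&=\rho(\cX|\cC)-\rho(\cX|\cC+\cU_n+\cW_n)\\
&\ge\rho(\cX|\cC+\cU_n)-\rho(\cX|\cC+\cU_n+\cW_n)\\
&=\rho(\cW_n|\cC+\cU_n),
\end{align*}
where the last step uses \eqref{eq:dec}. Therefore
\begin{equation}
\sum_n\rho(\cW_n|\cC+\cU_n)\le\phi(\cC+\cX)-\phi(\cC).\label{eq:need}
\end{equation}

\emph{Step 2: A filtration.} The function $\phi$ is supermodular, that is,
\[
\phi(\cC+\cC')+\phi(\cC\cap\cC')\ge\phi(\cC)+\phi(\cC').
\]
This holds because $(\cC\cap\cQ_n)+(\cC'\cap\cQ_n)\subseteq(\cC+\cC')\cap\cQ_n$. For $\lambda\ge0$, the function $\phi-\lambda\rho$ is also supermodular, and it takes finitely many values. Its maximizers are closed under sums, so it has a largest maximizer $\cC_\lambda\subseteq\cR$. This subspace is a semialgebraic, hence measurable, function of $\lambda$ and the channel.

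We use the following comparison principle. Let $\psi$ and $\psi'$ be supermodular, with largest maximizers $\cC$ and $\cC'$. If $\psi'-\psi$ is nondecreasing under inclusion, then $\cC\subseteq\cC'$. Indeed,
\[
\psi'(\cC+\cC')-\psi'(\cC')\ge\psi(\cC+\cC')-\psi(\cC')\ge\psi(\cC)-\psi(\cC\cap\cC')\ge0.
\]

In particular, $\cC_\lambda$ is nonincreasing in $\lambda$. It equals $\cR$ at $\lambda=0$ and is zero for $\lambda>N$. Let $0=\cD_0\subset\cD_1\subset\dots\subset\cD_s=\cR$ be its distinct values, and let $p_i$ be the point at which it changes from $\cD_i$ to $\cD_{i-1}$. By continuity, both spaces maximize $\phi-p_i\rho$. Thus $\phi(\cD_i)-\phi(\cD_{i-1})=p_i\rho(\cD_i|\cD_{i-1})$, and
\begin{equation}
\int_0^\infty\rho(\cC_\lambda)\,d\lambda=\sum_ip_i\,\rho(\cD_i|\cD_{i-1})=\phi(\cR)\le N\eta+d.\label{eq:area}
\end{equation}

\emph{Step 3: What the relays can deliver.} Define
\[
G(\lambda)=\sum_n\rho(\cW_n|\cC_\lambda+\cU_n).
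\]
Let $g_i=\phi(\cD_i+\cX)-\phi(\cD_i)$ and $x_i=\rho(\cX\cap\cD_i)-\rho(\cX\cap\cD_{i-1})$. The space $\cD_i'=(\cD_{i-1}+\cX)\cap\cD_i$ equals $\cD_{i-1}+(\cX\cap\cD_i)$, so $\rho(\cD_i')=\rho(\cD_{i-1})+x_i$. Supermodularity, followed by the optimality of $\cD_{i-1}$ at $p_i$, gives
\[
g_{i-1}-g_i\le\phi(\cD_i')-\phi(\cD_{i-1})\le p_ix_i.
\]
Since $g_s=0$, \eqref{eq:need} shows that $G(\lambda)\le\sum_{i:\,p_i<\lambda}p_ix_i$ for all but finitely many $\lambda$. Hence
\begin{equation}
\int_1^\infty\frac{G(\lambda)}{\lambda^2}\,d\lambda\le\sum_ix_i=\rho(\cX)\le A\sigma.\label{eq:supply}
\end{equation}

\emph{Step 4: Resampling one receiver.} Let $\cQ_n'=(\cU_0+\cW_n)\cap\cR$. Define $\phi^{(n)}$ and $\cC_\lambda^{(n)}$ as above, with $\cQ_n'$ in place of $\cQ_n$. The difference between $\phi^{(n)}-\lambda\rho$ and $\phi-(\lambda+1)\rho$ is the function
\[
\cC\mapsto\rho(\cC\cap\cQ_n')+\rho(\cC|\cQ_n),
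\]
which is nondecreasing. The comparison principle gives $\cC_{\lambda+1}\subseteq\cC_\lambda^{(n)}$.

Exchanging the coefficients of receivers $0$ and $n$ shows that $(\cU_n,\cC_\lambda^{(n)})$ has the same law as $(\cU_0,\cC_\lambda)$. Therefore
\begin{equation}
\E\,G(\lambda+1)\ge\sum_n\E\,\rho(\cW_n|\cC_\lambda+\cU_0)\ge\E\,\rho(\cW|\cC_\lambda+\cU_0)\ge u-m(\lambda),\label{eq:demand}
\end{equation}
where $m(\lambda)=\E\min\{u,\rho(\cC_\lambda)\}\in[0,u]$.

\emph{Step 5: Optimization.} For $w\ge1$, relations \eqref{eq:area}--\eqref{eq:demand} give
\begin{align}
w^2A\sigma+N\eta+d&\ge\int_0^\infty\left[\frac{w^2\,(u-m(\lambda))}{(\lambda+1)^2}+m(\lambda)\right]d\lambda\nonumber\\
&\ge u\int_0^\infty\min\left\{\frac{w^2}{(\lambda+1)^2},\,1\right\}d\lambda=(2w-1)u.\label{eq:w}
\end{align}
For $0<w<1$, the resulting inequality still holds, because $d\ge u$.

Take $w=\min\{\sqrt N,N/A\}$. By \eqref{eq:linbasic}, $(N-w^2)A\sigma\ge(1-w^2/N)Au$. Add this to \eqref{eq:w}, and note that $2w+(1-w^2/N)A=\Lambda$ in both cases of \eqref{eq:Lambda}. Using \eqref{eq:linbasic} again, we obtain
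\[
N(A-u)+u+1\ge N(A\sigma+\eta)+d\ge(\Lambda-1)u.
\]
Thus $d-1\le u\le(AN+1)/(N-2+\Lambda)$, as claimed.\hfill$\square$

\end{document}
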